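\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathsf E}
\newcommand{\sn}{\mathsf n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}

\title{Layered minimizers of every dimension for the\\ vector Allen--Cahn equation with two wells.\\ Existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W:\R^m\to[0,\infty)$ have exactly two zeros, both nondegenerate. Entire minimizers $u:\R^n\to\R^m$ of $\int(\frac12|\nabla u|^2+W(u))$ depend on one variable if $m=1$ and $n\le7$. For systems they may depend on two.

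We first show that there is no bound at all on the number of variables. For every $n$ we construct a minimizer $u:\R^n\to\R^n$ that depends on all $n$ variables and whose energy is, to leading order, at most that of one flat interface. The construction applies to a class of potentials that includes anisotropic Ginzburg--Landau potentials with exactly two heteroclinic connections, both nondegenerate.

We then give quartic potentials for which all minimizers in dimension $n\le7$ can be listed, with no assumption at infinity. They form a finite hierarchy, in which a member of dimension $k$ is a heteroclinic connection between the two members of dimension $k-1$. Every dimension up to seven occurs.
\end{abstract}

\section{Introduction}

This paper concerns bounded solutions $u:\R^n\to\R^m$ of
\begin{equation}\label{system}
\Delta u=W_u(u),
\end{equation}
where $W\in C^3(\R^m)$ is nonnegative and has exactly two zeros $a_-,a_+$, at which its Hessian is positive definite. The associated energy is
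\[
\mathcal J_\Omega(u)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big)dx .
\]

\begin{definition}
A bounded map $u\in C^2(\R^n;\R^m)$ is a \emph{minimizer} if $\mathcal J_\Omega(u)\le\mathcal J_\Omega(u+w)$ for every ball $\Omega$ and every $w\in H^1_0(\Omega;\R^m)\cap L^\infty$. Its \emph{dimension} is the codimension of the space of vectors $\nu$ such that $\partial_\nu u\equiv0$.
\end{definition}

By a \emph{connection} we mean a map $\bar u:\R\to\R^m$ of least energy among those with limits $a_\pm$ at $\pm\infty$. We call this energy $c_0$, and we count connections up to translation. A connection is \emph{nondegenerate} if $\bar u'$ spans the kernel of $T=-\frac{d^2}{dt^2}+W_{uu}(\bar u)$ in $L^2$.

For the scalar Allen--Cahn equation, Savin \cite{S} proved that minimizers have dimension at most one when $n\le7$. The examples of Liu, Wang and Wei \cite{LWW} in higher dimension come from singular minimal cones. Systems have a second mechanism, because they can have several connections. Alama, Bronsard and Gui \cite{ABG} and Schatzman \cite{Sch} found solutions in $\R^2$ that join two of them; see also \cite{MS}.

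Fusco \cite{F} showed that, if there are finitely many connections and all are nondegenerate, then every planar minimizer that stays away from $a_-$ and $a_+$ in two opposite half-planes is either a connection or such a double layer. He asked whether the condition at infinity can be removed, and raised the problem of describing minimizers in $\R^n$. In the plane, Sandier and Sternberg \cite{SS} proved one-dimensional symmetry of two-phase minimizers when the connection is unique. Complete classifications for certain three-well potentials, also in the plane, are given in \cite{BSS,G}. In $\R^3$, Alessio and Montecchiari \cite{AM} constructed solutions with dihedral symmetry by minimizing within a symmetry class. We know of no earlier example, for a two-well potential, of a minimizer of dimension larger than two in $\R^n$ with $n\le7$.

Our first result shows that the double layer is only the second term of an infinite sequence. We write $u_{\le l}=(u_1,\dots,u_l)$ and $u_{\ge l}=(u_l,\dots,u_m)$. Let $W_0(p)=H(p_1^2,p_2^2)$, with $H\in C^3$, be a nonnegative potential on $\R^2$ whose only zeros $(\pm1,0)$ are nondegenerate. Assume that, for some $M\ge1$,
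\begin{gather}
W_0(sp)\ge W_0(p)\quad\text{for }|p|\ge M,\ s\ge1,\label{growth}\\
\text{no connection of $W_0$ passes through the origin.}\label{avoid}
\end{gather}
We extend $W_0$ to $\R^m$ by
\begin{equation}\label{ext}
W(u)=W_0(u_1,|u_{\ge2}|)+\frac12\sum_{l=3}^m\gamma_l|u_{\ge l}|^2,\qquad\gamma_l>0 .
\end{equation}
The extension has the same wells and the same connections as $W_0$, and it preserves their nondegeneracy (Section \ref{sec-conn}).

\begin{theorem}\label{th1}
Let each of $\gamma_3,\gamma_4,\dots$ be smaller than a positive threshold determined by $W_0$ and by the preceding ones. Then, for every $m\ge2$ and every $1\le n\le m$, the potential \eqref{ext} has a minimizer $u:\R^n\to\R^m$ of dimension $n$. If $n\ge2$, then for every cube $Q_R\subset\R^{n-1}$ of side $R\ge1$
\begin{equation}\label{flat}
\mathcal J_{\R\times Q_R}(u)\le c_0R^{n-1}+CR^{n-2},\qquad
\int_{\R\times Q_R}|\partial_lu|^2\le CR^{n-l}\quad(2\le l\le n).
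\end{equation}
\end{theorem}

The main example is the anisotropic Ginzburg--Landau potential
\begin{equation}\label{GL}
W(u)=\frac14(1-|u|^2)^2+\frac12\sum_{l=2}^m\gamma_l|u_{\ge l}|^2,\qquad0<\gamma_2<\frac12 .
\end{equation}
By Lemma \ref{bloch} it has exactly two connections, both nondegenerate. They are the Bloch walls
\begin{equation}\label{walls}
\big(\tanh(\sqrt{\gamma_2}\,t),\ \pm\sqrt{1-2\gamma_2}\,\sech(\sqrt{\gamma_2}\,t),\ 0,\dots,0\big).
\end{equation}
Thus, under the structural hypotheses of \cite{Sch,F}, there is no bound on the dimension of minimizers. By \eqref{flat}, this is unrelated to singular minimal cones.

Our second result shows that a complete classification remains possible in the presence of such a hierarchy. Consider
\begin{equation}\label{quartic}
W(u)=\frac14(1-|u|^2)^2+\sum_{l=2}^m\Big(\frac{\gamma_l}2|u_{\ge l}|^2+\frac{\beta_l}4|u_{\ge l}|^4\Big).
\end{equation}
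We denote by $\be_j$ the coordinate vectors and by $\sigma_j$ the reflection that changes the sign of the $j$-th coordinate, in the domain or in the target. The wells are $a_\pm=\pm\be_1$.

\begin{theorem}\label{th2}
There are positive constants $\gamma_l,\beta_l$, $2\le l\le7$, such that for each $2\le m\le7$ the potential \eqref{quartic} has the following properties.
\begin{enumerate}
\item[(i)] It has exactly two connections, and they are nondegenerate.
\item[(ii)] There are minimizers $U^k_\pm:\R^k\to\R^m$ of dimension $k$, for $0\le k<m$, and a minimizer $U^m:\R^m\to\R^m$ of dimension $m$. Here $U^0_\pm=a_\pm$ and $U^k_-=\sigma_{k+1}U^k_+$. Component $k+1$ of $U^k_+$ is positive and square integrable, and the later components vanish. If $u$ is one of these maps and has dimension $k$, then for $1\le j\le k$
\begin{equation}\label{layer}
u(\sigma_jx)=\sigma_ju(x),\qquad
\big\|u(\cdot,x_j,x_{j+1},\dots)-U^{j-1}_{\sgn x_j}\big\|_{L^2(\R^{j-1})}\le Ce^{-c|x_j|}.
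\end{equation}
\item[(iii)] If $n\le7$, every minimizer $u:\R^n\to\R^m$ coincides, after a rigid motion of $\R^n$, with one of these $2m+1$ maps, regarded as a function of the first coordinates.
\end{enumerate}
\end{theorem}

For these potentials Theorem \ref{th2} removes the condition at infinity from the characterization in \cite{F} and extends it from the plane to $\R^7$. The constants are not generic: each $\gamma_l$ lies just below a bifurcation value and each $\beta_l$ is large. We do not classify the minimizers of an arbitrary two-well potential, nor those of \eqref{GL}.

The idea of nesting defects by means of a hierarchy of masses comes from the physics literature. Nitta \cite{N} and Gudnason and Nitta \cite{GN} treat it for sigma models, through effective theories and numerics. To prove Theorem \ref{th1} we minimize on a torus with twisted periodicity conditions and recenter at a zero forced by topology, in the spirit of \cite{MP,SS}. The difficulty is that the limit could lose a variable. We exclude this by a family of slicing inequalities, one for each coordinate, and an induction showing that minimizers of lower dimension that satisfy them have no zeros.

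The proof of Theorem \ref{th2} adopts the point of view of \cite{F}, where \eqref{system} is read as an equation for a map into a function space, governed by an effective potential. The main step is Proposition \ref{refl}. It says that minimizers for an effective potential close to the scalar one are \emph{exactly} symmetric about a hyperplane. It makes no assumption on the number of connections, and it allows the minimizer to vary along the hyperplane. The symmetry removes the translation mode and leaves a problem of the same type in one variable less, so the argument can be repeated. The proposition is proved by harmonic approximation and decay of an excess, a scheme due to De Giorgi and used for diffuse interfaces in \cite{W,DHP}. The approximation comes from a multidimensional form of a Hamiltonian identity in \cite{Sch,Gui,F}.

Section \ref{sec2} contains the proof of Theorem \ref{th1}. Section \ref{sec3} is devoted to Proposition \ref{refl}, and Section \ref{sec4} to the proof of Theorem \ref{th2}.

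We identify $\R^k$ with $\R^k\times\{0\}\subset\R^m$, and $C,c$ denote positive constants that may change from one occurrence to the next. We use two standard facts without comment. Uniformly bounded sequences of minimizers subconverge in $C^2_{\rm loc}$ to minimizers. A map independent of $x_n$ is a minimizer in $\R^n$ if and only if it is one in $\R^{n-1}$.

\section{The proof of Theorem \ref{th1}}\label{sec2}

\subsection{Twisted periodic minimizers}

In this subsection $W$ is any nonnegative $C^3$ potential that is even in each variable and satisfies \eqref{growth}. For $L\ge1$ and $1\le k\le m$ set
\[
\mathcal A_k=\{v\in H^1_{\rm loc}(\R^k;\R^m):v(x+L\be_j)=\sigma_jv(x),\ j\le k\},
\]
\[
E_k(v)=\mathcal J_{(0,L)^k}(v),\qquad\mu_k=\inf_{\mathcal A_k}E_k .
\]
The energy density of a map in $\mathcal A_k$ is $L$-periodic.

\begin{lemma}\label{cell}
The infimum $\mu_k$ is attained by a map $u^L$ with $|u^L|\le M$ and $u^L_{\le k}(0)=0$. Along a sequence $L\to\infty$ these maps converge to a minimizer $u:\R^k\to\R^m$ with $u_{\le k}(0)=0$.
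\end{lemma}

\begin{proof}
Projection onto the ball $\{|z|\le M\}$ preserves $\mathcal A_k$ and does not increase $E_k$. The direct method gives a minimum point $u^L$ with $|u^L|\le M$. It solves \eqref{system} and minimizes the energy in every cube of side $L$ parallel to the axes.

Its first $k$ components define a section of a vector bundle of rank $k$ over $\R^k/L\mathbb Z^k$. The section $(\sin(\pi x_j/L))_{j\le k}$ has a single zero, which is nondegenerate. The parity of the number of zeros is the same for all transversal sections, so every section vanishes somewhere. We translate a zero to the origin and pass to the limit.
\end{proof}

\subsection{The energy of the slices}

Now let $W$ be given by \eqref{ext}. For $2\le l\le m$ the \emph{folded} map $\tilde v=(v_{\le l-1},|v_{\ge l}|)$ satisfies
\begin{equation}\label{fold}
|\partial_i\tilde v|\le|\partial_iv|,\qquad W(\tilde v)\le W(v)-\tfrac12\gamma_{l+1}|v_{\ge l+1}|^2,
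\end{equation}
where $v_{\ge m+1}=0$. Folding preserves $\mathcal A_{l-1}$, so minimum points of $E_{l-1}$ have $v_{\ge l+1}=0$. If $v\in\mathcal A_l$, almost all slices $v(\cdot,x_l)$ belong to $\mathcal A_{l-1}$. Folding them gives
\begin{equation}\label{slice}
E_l(v)\ge L\mu_{l-1}+\frac12\int_{(0,L)^l}\big(|\partial_lv|^2+\gamma_{l+1}|v_{\ge l+1}|^2\big).
\end{equation}

Testing with paths from $a_-$ to $a_+$ shows that $\mu_1\le C$ and $\limsup_{L\to\infty}\mu_1\le c_0$. Also
\begin{equation}\label{mass}
W(z)\ge c|z_{\ge2}|^2\quad\text{for }|z|\le M .
\end{equation}
Hence minimum points of $E_1$ bounded by $M$ satisfy $\int_0^L|v_{\ge2}|^2\le M_1$, with $M_1$ depending only on $W_0$. For $2\le l<m$ define recursively
\[
\kappa_l=6\sqrt{\gamma_{l+1}}\,M_{l-1},\qquad M_l=2\kappa_l/\gamma_{l+1}.
\]
These numbers do not depend on $m$. Finally put $\kappa_m=(2+\sup_{[0,M^2]^2}|\partial_2H|)M_{m-1}$.

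\begin{lemma}\label{upper}
For $L$ large and $2\le l\le m$ we have $\mu_l\le L\mu_{l-1}+\kappa_l$.
\end{lemma}

\begin{proof}
We use induction on $l$. Let $v=(v_{\le l-1},b)$ be a minimum point of $E_{l-1}$ bounded by $M$. Then $\int_{(0,L)^{l-1}}b^2\le M_{l-1}$. For $l\ge3$ this follows from \eqref{slice} and the preceding step.

If $l<m$, let $\phi(x_l)$ grow linearly from $0$ to $\pi$ on $[0,\gamma_{l+1}^{-1/2}]$ and equal $\pi$ afterwards. The map $(v_{\le l-1},b\cos\phi,b\sin\phi)$ extends to an element of $\mathcal A_l$. Its energy is
\[
L\mu_{l-1}+\frac12\int b^2\int_0^L(\phi'^2+\gamma_{l+1}\sin^2\phi)\le L\mu_{l-1}+\kappa_l .
\]
If $l=m$, use $(v_{\le m-1},\max\{1-2x_m,-1\}b)$ instead.
\end{proof}

\begin{definition}
A minimizer $u:\R^n\to\R^m$, with $n\le m$ and $|u|\le M$, is \emph{ordered} if the following holds. For all intervals $I_2,\dots,I_n$ of finite length at least $1$, and with $Q_l=I_{l+1}\times\dots\times I_n$,
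\begin{align}
\frac1{|Q_1|}\int_{\R\times Q_1}\Big(\frac12|\partial_1u|^2+W(u)\Big)&\le c_0+\sum_{i=2}^n\frac{\kappa_i}{|I_i|},\label{O1}\\
\frac1{|Q_l|}\int_{\R^l\times Q_l}\big(|\partial_lu|^2+\gamma_{l+1}|u_{\ge l+1}|^2\big)&\le2\kappa_l+2\sum_{i=l+1}^n\frac{\kappa_i}{|I_i|},\qquad2\le l\le n.\label{Ol}
\end{align}
The factor $Q_n$ is understood to be absent.
\end{definition}

\begin{lemma}\label{ordered}
For $k=n$, the minimizer of Lemma \ref{cell} is ordered. If $n<m$ it takes values in $\R^{n+1}$.
\end{lemma}

\begin{proof}
Set $G_l=E_l(u^L(\cdot,x_{l+1},\dots,x_n))-\mu_l$. These functions are nonnegative and periodic, and $G_n=0$. By Lemma \ref{upper},
\[
\int_0^LG_{l-1}\,dx_l\le G_l+\kappa_l .
\]
By descending induction, the mean of $G_l$ on $Q_l$ is at most $\sum_{i>l}\kappa_i/|I_i|$ when $1\le|I_i|\le L$. By \eqref{slice} and Lemma \ref{upper},
\[
\int_{(0,L)^l}\big(|\partial_lu^L|^2+\gamma_{l+1}|u^L_{\ge l+1}|^2\big)\le2G_l+2\kappa_l\qquad(l\ge2).
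\]
Periodicity allows us to center the cells at the origin, and Fatou's lemma gives \eqref{O1} and \eqref{Ol}. The last assertion was noted after \eqref{fold}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{th1}}

Let $(P_k)$ be the statement that no ordered minimizer $u:\R^k\to\R^{k+1}$ has a zero. It involves only $W_0$ and $\gamma_3,\dots,\gamma_{k+1}$.

\begin{lemma}\label{nozero}
$(P_1)$ is true. If $(P_{k-1})$ is true, then so is $(P_k)$ for all sufficiently small $\gamma_{k+1}$.
\end{lemma}

\begin{proof}
An ordered minimizer $u:\R\to\R^2$ has energy at most $c_0$, and therefore has limits in $\{a_-,a_+\}$ at $\pm\infty$. If the limits agree, comparison with that well on long intervals shows that $u$ is constant. Otherwise $u$ is a connection, up to orientation, and \eqref{avoid} applies.

Let $k\ge2$. Suppose that, along a sequence $\gamma_{k+1}\to0$, there are ordered minimizers $\R^k\to\R^{k+1}$ that vanish at the origin. The numbers $\kappa_l$ with $l<k$ are fixed, while $\kappa_k\to0$. A subsequence converges to a minimizer $u$ for the potential with $\gamma_{k+1}=0$. We have $u(0)=0$, and $\partial_ku=0$ by \eqref{Ol}. So $u$ is a minimizer in $\R^{k-1}$, and it satisfies \eqref{O1} and \eqref{Ol} with $n=k-1$.

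In particular $z=(u_k,u_{k+1})$ belongs to $L^2(\R^{k-1})$; for $k=2$ we use \eqref{mass}. Since $z$ solves a linear equation with a bounded coefficient, $z\in H^1$. The limiting potential depends on $z$ only through $|z|^2$.

Let $\tilde u=(u_{\le k-1},|z|)$ and $\varphi\in C^1_c(\R^{k-1};\R^k)$. Write $\mathsf e(\cdot)$ for the energy density. Interpolate between $\tilde u+\varphi$ and $u$ in $B_{R+1}\setminus B_R$. For large $R$ this changes $\mathsf e(u)$ in the annulus by at most $C(|z|^2+|\nabla z|^2)$. Letting $R\to\infty$ and using the minimality of $u$, we obtain
\[
\int\big(\mathsf e(\tilde u+\varphi)-\mathsf e(u)\big)\ge0 .
\]
Since $\mathsf e(\tilde u)\le\mathsf e(u)$, it follows that $\tilde u:\R^{k-1}\to\R^k$ is a minimizer. It is ordered by \eqref{fold}, and it vanishes at the origin. This contradicts $(P_{k-1})$.
\end{proof}

Choose $\gamma_3,\gamma_4,\dots$ so that all the $(P_k)$ hold, and let $u$ be the minimizer of Lemma \ref{ordered}. Thus $u_{\le n}(0)=0$. We use the fact that a nonzero function in $L^2(\R^n)$ is not invariant along any direction.

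If $n<m$, then $(P_n)$ gives $u_{n+1}(0)\ne0$. Also $u_{n+1}\in L^2(\R^n)$, by \eqref{Ol} or, if $n=1$, by \eqref{O1} and \eqref{mass}. So $u$ has dimension $n$.

If $n=m$, then $\partial_nu\in L^2(\R^n)$ by \eqref{Ol}. Suppose $\partial_nu\equiv0$. Letting $|I_n|\to\infty$, we see that $u$ is an ordered minimizer $\R^{n-1}\to\R^n$ with a zero, contrary to $(P_{n-1})$. So again $u$ has dimension $n$.

The bounds \eqref{flat} follow from \eqref{O1} and \eqref{Ol} with $|I_i|=R$. \qed

\subsection{The connections}\label{sec-conn}

By \eqref{fold} with $l=2$, the connections of \eqref{ext} are those of $W_0$. They remain minimizing when all the $\gamma_l$ in \eqref{ext} are set to zero. Hence $T$, which is block diagonal, is bounded below by $\gamma_3$ on the components $j\ge3$. So nondegeneracy is preserved.

Next consider \eqref{quartic} with $\gamma_l>0$ and $\beta_l\ge0$; this includes \eqref{GL}. With the convention $\gamma_1=-1$, $\beta_1=1$, the system reads
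\begin{equation}\label{q}
\Delta u_j=q_j(u)u_j,\qquad q_j(u)=\sum_{l\le j}\big(\gamma_l+\beta_l|u_{\ge l}|^2\big).
\end{equation}
Since $W$ is quadratic in the variables $u_j^2$,
\begin{gather}
W(u+w)-W(u)-W_u(u)\cdot w=\frac12\sum_jq_j(u)w_j^2+\frac14\sum_l\beta_l\big(|(u+w)_{\ge l}|^2-|u_{\ge l}|^2\big)^2,\label{taylor}\\
W_{uu}(u)w\cdot w=\sum_jq_j(u)w_j^2+2\sum_l\beta_l(u_{\ge l}\cdot w_{\ge l})^2 .\label{hess}
\end{gather}
The next lemma uses the familiar division by a positive solution; compare \cite{INSZ}.

\begin{lemma}\label{bloch}
Suppose that \eqref{q} has a solution $\bar u=(\bar u_1,\bar u_2)$ on $\R$ with finite energy and limits $a_\pm$, such that $\bar u_1(t)$ has the sign of $t$ and $\bar u_2>0$. Then the connections are exactly $(\bar u_1,\pm\bar u_2)$, and they are nondegenerate.
\end{lemma}

\begin{proof}
Let $\mathsf q_j(w)=\int(w_j'^2+q_j(\bar u)w_j^2)$. If $w\in H^1$ and $w_1(0)=0$, then
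\[
\mathsf q_j(w)\ge\int\bar u_j^2\,\big((w_j/\bar u_j)'\big)^2\quad(j=1,2),\qquad
\mathsf q_j(w)\ge\gamma_3\int w_j^2\quad(j\ge3).
\]
So $\sum_j\mathsf q_j(w)\ge0$, with equality only if $w$ is a multiple of $\bar u_2\be_2$.

After a translation, any path of finite energy from $a_-$ to $a_+$ has the form $\bar u+w$ with such a $w$. By \eqref{taylor} its energy is at least that of $\bar u$. Equality forces $w$ to be a multiple of $\bar u_2\be_2$ and $|\bar u+w|=|\bar u|$. This proves the first assertion.

If $Tw=0$, subtract a multiple of $\bar u'$ so that $w_1(0)=0$. This is possible because $\bar u_1'(0)\ne0$, by uniqueness for the linear equation \eqref{q}. By \eqref{hess}, $w$ is a multiple of $\bar u_2\be_2$ and $\bar u\cdot w=0$. Hence $w=0$.
\end{proof}

The map \eqref{walls} solves \eqref{q} for the potential \eqref{GL}. Hence the lemma applies to it, and \eqref{avoid} holds.

\section{A reflection property of minimizers}\label{sec3}

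\subsection{The statement}

Set
\[
F(a)=\tfrac14(1-a^2)^2,\qquad g(t)=\tanh(t/\sqrt2),\qquad\mathcal I_\Omega(A)=\int_\Omega\big(\tfrac12|\nabla A|^2+F(A)\big).
\]
We rely on the following known results.
\begin{enumerate}
\item[(K1)] For $d\le7$, a bounded minimizer of $\mathcal I$ in $\R^d$ is $\pm1$ or $g(\nu\cdot x+s)$ with $|\nu|=1$ \cite{S}.
\item[(K2)] Let $A_i$ be uniformly bounded and $R_i\to\infty$. Suppose that on each ball $B_{KR_i}$ the energy of $A_i$ is $O(R_i^{d-1})$ and is minimal up to $o(R_i^{d-1})$. Then a subsequence of $A_i(R_i\,\cdot)$ converges in $L^1_{\rm loc}$ to $1_E-1_{E^c}$, where $E$ minimizes perimeter. This is the standard consequence of the Modica--Mortola theorem \cite{Mo}. For $d\le7$, such a set is empty, the whole space, or a half-space \cite[Chapter 17]{Gi}.
\item[(K3)] The operator $-\partial_t^2+3g^2-1$ annihilates $g'$ and is at least $\frac32$ on the orthogonal complement of $g'$. The operator $-\partial_t^2+g^2-1$ is nonnegative on odd functions, and has the eigenvalue $-\frac12$ with eigenfunction $\sech(t/\sqrt2)$.
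\end{enumerate}

Let $X=\R e\oplus Y\oplus Z$ be an orthogonal decomposition of a Hilbert space, with $\|e\|=1$. We write $w=\alpha e+w_Y+w_Z$. Let $\sigma$ be a linear isometric involution of $X$ with $\sigma e=-e$ and $\sigma|_Y={\rm id}$. Let $X_0\ni e$ be a Banach space, continuously embedded in $X$, on which $\sigma$ acts continuously. Let $\cW\in C^2(X_0)$ satisfy $\cW\circ\sigma=\cW$.

Given $M\ge1$ and $\eta\in(0,1)$, let $K_0\subset X_0\cap e^\perp$ be a convex $\sigma$-invariant set that contains $0$ and on which $\|\xi\|\le\eta$. Put $K=\{ae+\xi:|a|\le M,\ \xi\in K_0\}$. We assume:
\begin{enumerate}
\item[(H1)] For $a\in\R$ and $\xi\in X_0\cap e^\perp$,
\[
\cW(ae)=F(a),\qquad|D\cW(ae)\xi|\le M(1+|a|)|1-a^2|\,\|\xi_Z\| .
\]
\item[(H2)] At every point $ae+\xi$ of $K$,
\[
D^2\cW[w,w]\ge(3a^2-1-\eta)\alpha^2+(a^2-\tfrac45)\|w_Y\|^2+\eta^{-1}\|w_Z\|^2 .
\]
\item[(H3)] The map $v=Ae+\xi\in C^2(\R^d;X_0)$ takes values in $K$ and satisfies $\|\Delta v\|\le M$. It minimizes $\int(\frac12\|\nabla v\|^2+\cW(v))$ under compactly supported Lipschitz perturbations with values in $X_0$.
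\end{enumerate}
In particular $\langle\Delta v,w\rangle=D\cW(v)w$ for $w\in X_0$. Throughout this section constants depend only on $M$, and $o(1)$ refers to $\eta\to0$, uniformly in all the other data.

\begin{proposition}\label{refl}
Assume {\rm(H1)--(H3)}, with $0\le d\le7$ and $\eta$ sufficiently small in terms of $M$. Then either $v\equiv\pm e$, or $d\ge1$ and, after a rigid motion and with $x=(t,x')$,
\[
v(-t,x')=\sigma v(t,x'),\qquad\|v(t,x')-\sgn(t)e\|\le Ce^{-c|t|},\qquad\sup|A-g(t)|=o(1).
\]
\end{proposition}

Adding dummy variables preserves the hypotheses, so in the proof we take $d\ge2$.

\subsection{The local structure}

Let $\Sigma=\{A=0\}$, and let $\nu(p)=\nabla A(p)/|\nabla A(p)|$ for $p\in\Sigma$.

\begin{lemma}\label{local}
For $\eta$ small the following hold.
\begin{enumerate}
\item[1.] $|\nabla A|\le C$ and $\|\nabla\xi\|\le C\sqrt\eta$. If $B$ is a ball of radius $R\ge1$ and $\tilde A$ is a Lipschitz function equal to $A$ outside $B$, then
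\begin{equation}\label{almost}
\mathcal I_B(A)\le CR^{d-1},\qquad\mathcal I_B(A)\le\mathcal I_B(\tilde A)+C\eta R^{d-1}.
\end{equation}
\item[2.] $\Sigma$ is a $C^2$ hypersurface. For each fixed $R$ and all $p\in\Sigma$,
\[
\|A(p+x)-g(\nu(p)\cdot x)\|_{C^1(B_R)}=o(1).
\]
\item[3.] $\|v-\sgn(A)e\|+\|\nabla v\|\le Ce^{-c\dist(x,\Sigma)}$. The same bound holds for $|\cW(v)|$ where $\dist(x,\Sigma)\ge C$. In particular $v\equiv\pm e$ if $\Sigma$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The interior estimate
\begin{equation}\label{interp}
\|\nabla w(x)\|\le C\Big(s^{-1}\sup_{B_s(x)}\|w\|+s\sup_{B_s(x)}\|\Delta w\|\Big)
\end{equation}
gives the gradient bounds. Also $A$ is locally bounded in $C^{1,1/2}$. By (H1), (H2) and Taylor's formula, on $K$ we have
\[
\cW(ae+\xi)\ge F(a)-C\eta(1-a^2)^2-\tfrac12\eta^2(\tfrac45-a^2)_+\ge(1-C\eta)F(a).
\]

Compare $v$ with $\tilde Ae+\chi\xi$, where $\chi$ is a cutoff that vanishes on $B$ and equals $1$ at distance $1$ from $B$. The function $s\mapsto\cW(Ae+s\xi)$ has second derivative at least $-\eta^2$. So in the shell
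\[
\cW(Ae+\chi\xi)\le\chi\cW(v)+(1-\chi)F(A)+\eta^2\le\cW(v)+C\eta,\qquad\|\nabla(\chi\xi)\|^2\le C\eta .
\]
Hence $(1-C\eta)\mathcal I_B(A)\le\mathcal I_B(\tilde A)+C\eta R^{d-1}$. Taking $\tilde A=1$ except in a unit layer gives the first inequality in \eqref{almost}, and the second follows.

By \eqref{almost}, any $C^1_{\rm loc}$ limit of translates of functions $A$, with $\eta\to0$, is a minimizer of $\mathcal I$. So (K1) gives 2. It also gives $|A|\ge0.99$ at distance at least $C$ from $\Sigma$.

Where $A\ge0.99$, (H2) shows that $D^2\cW\ge\frac16$ on the segment from $e$ to $v$. Since $D\cW(e)=0$,
\[
\tfrac12\Delta\|v-e\|^2\ge\tfrac16\|v-e\|^2,\qquad0\le\cW(v)\le\langle\Delta v,v-e\rangle\le M\|v-e\| .
\]
The comparison principle on balls and \eqref{interp} give 3. The region $A\le-0.99$ is treated in the same way.
\end{proof}

\subsection{Decay of the excess}

For $p\in\Sigma$, a unit vector $\nu$ and $r>0$, define
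\[
\sE(p,\nu,r)^2=r^{-d-1}\min_{\lambda\in\R}\int_{\Sigma\cap B_{2r}(p)}(x\cdot\nu-\lambda)^2\,d\mathcal H^{d-1}.
\]
We call $(p,\nu,r)$ \emph{$\delta$-flat} if $|\nu(p')-\nu|\le\delta$ for all $p'\in\Sigma\cap B_{4r}(p)$.

Suppose this holds with $\delta\le\frac18$. Take $p=0$, $\nu=\be_1$ and $x=(t,x')$. On segments in $B_{4r}$ parallel to $\be_1$, the function $A$ has positive derivative at each zero, so it has at most one zero. Therefore, in the cylinder $\{|t|<3r,\ |x'|<2r\}$, the set $\Sigma$ is a graph $t=f(x')$ with $f(0)=0$ and $|\nabla f|\le2\delta$, and $A$ has the sign of $t-f$. In particular $\sE(p,\nu,r)\le C\delta$. We write $B'_r$ for balls in the variable $x'$.

\begin{lemma}\label{improve}
There are $\delta,\vartheta\in(0,\frac18)$ and $r_0$ such that the following holds for small $\eta$. If $(p,\nu,r)$ is $\delta$-flat and $r\ge r_0$, then there is a unit vector $\nu'$ with
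\[
|\nu'-\nu|\le C\sE_*,\qquad\sE(p,\nu',\vartheta r)\le\tfrac12\sE_*,\qquad\text{where }\sE_*=\sE(p,\nu,r)+r^{-8}.
\]
Moreover, if $\Sigma=\{t=0\}$, then $v(-t,x')=\sigma v(t,x')$.
\end{lemma}

\begin{proof}
The constants $C,c$ will not depend on $\delta$ or $\vartheta$. We take $r_0$ large and $\eta$ small in terms of $\delta$. We write $O_r$ for any quantity bounded by $Ce^{-cr}$.

\medskip
\noindent1. \emph{Straightening the interface.}
For $|x'|\le r$ and $|t|\le2r$, the distance from $(t,x')$ to $\Sigma$ is at least $|t-f(x')|/3$. We use part 2 of Lemma \ref{local} near the graph, part 3 away from it, and the smallness of $\xi$ and $\nabla\xi$. They show that $v-g(t-f)e$, $\partial_tv-g'(t-f)e$ and $\nabla'v$ are bounded by $C\delta$, both in $L^\infty$ and in $L^2$ on each segment $|t|\le2r$.

Fix an even function $\omega\in C_c^\infty(\R)$ with $0\le\omega\le g'$ and $\|\omega-g'\|_{L^2}\le\delta$. Consider $\int A(h+s,x')\omega(s)\,ds$ as a function of $(h,x')$. It is $O(\delta)$ at $h=f(x')$. For $|h-f|\le1$ its $h$-derivative is at least $c$ and its $x'$-gradient is $O(\delta)$. So it has a zero $h(x')$ of class $C^2$, with
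\[
|h-f|+|\nabla h|\le C\delta .
\]

Set $V(s,x')=v(h(x')+s,x')$ for $|s|\le r$. Denote by $(\cdot,\cdot)$ and $|\cdot|_2$ the scalar product and the norm of $L^2((-r,r);X)$. Then
\begin{equation}\label{close}
\sup_s\|V-ge\|+|V_s-\omega e|_2+|\nabla'V|_2\le C\delta .
\end{equation}
The map $V^*(s)=\sigma V(-s)$ is an isometric involution of this space. It commutes with $\nabla'$ and anticommutes with $\partial_s$. Put
\[
S=\tfrac12(V+V^*),\qquad w=\tfrac12(V-V^*),\qquad\sn(x')^2=|w|_2^2+|w_s|_2^2+|\nabla'w|_2^2\le C .
\]
Then \eqref{close} also holds for $S$. The component $w_Y$ is odd in $s$. The component $\alpha=\langle w,e\rangle$ is the even part of $\langle V,e\rangle$, so
\begin{equation}\label{gauge}
(w,\omega e)=0\quad\text{for all }x'.
\end{equation}
For $|s|\ge r/2$, the quantities $w$, $\nabla w$ and $\nabla V$ are $O_r$.

The function $\langle S,e\rangle$ is odd in $s$, has derivative at least $c$ on $[-1,1]$, and equals $-\alpha$ at $s=f-h$. By the one-dimensional Sobolev inequality,
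\begin{equation}\label{fh}
|f-h|\le C\sn .
\end{equation}

\medskip
\noindent2. \emph{The antisymmetric part.}
Let $\chi(x')=(1-|x'|/r)_+^8$. Let $\tau(s)$ be an even cutoff, supported in $(-r,r)$ and equal to $1$ on $[-r/2,r/2]$, with $|\tau'|\le1$. Test the equation with $\varphi=\chi^2\tau^2w$. In the coordinates $(s,x')$ the horizontal gradient becomes $\nabla'-\nabla h\,\partial_s$. The two eigenspaces of $*$ are orthogonal, so we obtain
\begin{equation}\label{weak}
\int\Big[(\nabla'w-\nabla h\,S_s,\nabla'\varphi)-(\nabla'S-\nabla h\,w_s,\nabla h\,\varphi_s)+(w_s,\varphi_s)+\int D\cW(V)\varphi\,ds\Big]dx'=0 .
\end{equation}

Changing $s$ to $-s$ and using the invariance of $\cW$ gives
\[
\int\tau^2D\cW(V)w\,ds=\frac12\int\tau^2\big(D\cW(V)-D\cW(V^*)\big)w\,ds .
\]
The segment from $V^*$ to $V$ lies in $K$, and on it $a=g+O(\delta)$. By (H2), the last integral, with its factor $\frac12$, is at least
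\[
\int\tau^2\Big((3g^2-1)\alpha^2+(g^2-\tfrac45)\|w_Y\|^2+\|w_Z\|^2-C\delta\|w\|^2\Big)ds .
\]
Now apply (K3) to $\tau\alpha$, which is orthogonal to $\omega$, and to the odd function $\tau w_Y$. For small $\delta$ this gives
\[
(w_s,\varphi_s)+\int D\cW(V)\varphi\,ds\ge c\chi^2\big(|w|_2^2+|w_s|_2^2\big)+O_r .
\]

By \eqref{gauge}, $(S_s,\nabla'\varphi)=(S_s-\omega e,\nabla'\varphi)$. So by \eqref{close} the two terms of \eqref{weak} that contain $S$ are bounded by $C\delta|\nabla h|(\chi^2+\chi|\nabla\chi|)\sn$. The term $|\nabla h|^2(w_s,\varphi_s)$ is nonnegative up to $O_r$. Young's inequality yields
\begin{equation}\label{west}
\int\chi^2\sn^2\le C\int\big(\delta^2\chi^2|\nabla h|^2+|\nabla\chi|^2\sn^2\big)+O_r .
\end{equation}

\medskip
\noindent3. \emph{The height.}
Multiplying the equation by $\partial_tv$ gives
\[
\Div'\langle\nabla'v,\partial_tv\rangle=\partial_t\Big(\cW(v)+\tfrac12\|\nabla'v\|^2-\tfrac12\|\partial_tv\|^2\Big).
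\]
Hence $\mathbf j(x')=\int_{-r}^r\langle\nabla'v,\partial_tv\rangle\,dt$ satisfies $\Div'\mathbf j=O_r$. By parity and \eqref{gauge},
\[
\mathbf j=-|V_s|_2^2\,\nabla h+(\nabla'w,S_s-\omega e)+(\nabla'S,w_s)+O_r .
\]
With $c_1=\int g'^2$, it follows that
\begin{equation}\label{flux}
|\mathbf j+c_1\nabla h|\le C\delta(|\nabla h|+\sn)+O_r .
\end{equation}

Let $\lambda$ attain the minimum in $\sE(p,\nu,r)$. Testing $\Div'\mathbf j=O_r$ with $\chi^2(h-\lambda)$ gives
\[
\int\chi^2|\nabla h|^2\le C\int\big(\delta^2\chi^2\sn^2+|\nabla\chi|^2(h-\lambda)^2\big)+O_r .
\]
Adding \eqref{west} and using \eqref{fh}, we obtain
\[
\int\chi^2(|\nabla h|^2+\sn^2)\le C\int|\nabla\chi|^2\big((f-\lambda)^2+\sn^2\big)+O_r .
\]
By Young's inequality, $C|\nabla\chi|^2=64Cr^{-2}\chi^{7/4}\le\frac12\chi^2+C'r^{-16}$. Since $\sn$ is bounded, we conclude that
\begin{equation}\label{cacc}
r^{1-d}\int_{B'_{r/2}}(|\nabla h|^2+\sn^2)\le C\sE_*^2 .
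\end{equation}

If $\Sigma=\{t=0\}$, then $h$ and $w$ do not depend on $r$, and $\sE_*=r^{-8}$. Letting $r\to\infty$ in \eqref{cacc} gives $w\equiv0$. Then $h\equiv0$ by \eqref{fh}. This proves the last assertion of the lemma.

\medskip
\noindent4. \emph{Harmonic approximation.}
Let $\bar h$ be harmonic in $B'_{r/2}$ and equal to $h$ on the boundary. Test $\Div'\mathbf j=O_r$ with $h-\bar h$. By \eqref{flux} and \eqref{cacc},
\[
r^{1-d}\int_{B'_{r/2}}|\nabla(h-\bar h)|^2\le C\delta^2\sE_*^2,\qquad r^{1-d}\int_{B'_{r/2}}|\nabla\bar h|^2\le C\sE_*^2 .
\]
Let $\ell$ be the first order Taylor polynomial of $\bar h$ at $0$. Then $|\nabla\ell|\le C\sE_*$. Interior estimates for $\bar h$, Poincar\'e's inequality, \eqref{fh} and \eqref{cacc} give
\[
(\vartheta r)^{-d-1}\int_{B'_{2\vartheta r}}|f-\ell|^2\le C\big(\vartheta^2+\vartheta^{-d-1}(\delta^2+r^{-2})\big)\sE_*^2 .
\]
Take for $\nu'$ the normal to the graph of $\ell$. We conclude by choosing first $\vartheta$, then $\delta$, then $r_0$.
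\end{proof}

\subsection{Completing the proof of Proposition \ref{refl}}

We may assume $\Sigma\ne\emptyset$. Fix $\delta,\vartheta,r_0$ as in Lemma \ref{improve}.

\medskip
\noindent1. \emph{Iteration.}
Let $\delta'>0$ be small and let $\bar r\ge r_0$ be large. Suppose that $(p,\nu_0,R)$ is $4\delta'$-flat and $R\ge\bar r$. Put $\sE_0=\sE(p,\nu_0,R)\le C\delta'$ and $r_i=\vartheta^iR$. As long as $r_{i-1}\ge\bar r$, Lemma \ref{improve} yields directions $\nu_i$ with
\begin{equation}\label{iter}
\sE(p,\nu_i,r_i)\le2^{-i}\sE_0+r_i^{-8},\qquad|\nu_i-\nu_0|\le C(\sE_0+\bar r^{-8}).
\end{equation}
Indeed, for $\delta'$ small and $\bar r$ large, the second bound ensures that every $(p,\nu_i,r_i)$ is $\delta$-flat, so the iteration can continue.

At the last step $r_i\in[\vartheta\bar r,\bar r)$. On this scale $\Sigma$ is $o(1)$-close to its tangent plane at $p$, by Lemma \ref{local}. So $|\nu(p)-\nu_i|\le C\sE(p,\nu_i,r_i)+o(1)$. We fix $\delta'$, and then $\bar r$ so large that, for small $\eta$,
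\begin{equation}\label{drift}
|\nu(p)-\nu_0|\le C\sE_0+\tfrac14\delta'.
\end{equation}

\medskip
\noindent2. \emph{The normal is almost constant.}
Let $R_*$ be the supremum of the numbers $R$ such that $|\nu(p)-\nu(p')|\le\delta'$ whenever $p,p'\in\Sigma$ and $|p-p'|\le R$. By Lemma \ref{local}, $R_*\to\infty$ as $\eta\to0$. We claim that $R_*=\infty$ for small $\eta$.

If not, there is a sequence of examples with $\eta\to0$ and $R_*<\infty$. In each there are points $p,p'\in\Sigma$ with $|p-p'|\le2R_*$ and $|\nu(p)-\nu(p')|>\delta'$. By \eqref{almost} and (K2), a subsequence of the sets $R_*^{-1}(\{A>0\}-p)$ converges in $L^1_{\rm loc}$ to a perimeter minimizer $E$.

The boundaries of these sets are graphs with slope at most $2\delta'$ in balls of a fixed radius around each of their points. Hence both a set and its complement have density at least $c$ in all smaller balls centered on the boundary. It follows that $E$ is neither empty nor the whole space, and that the boundaries converge locally in the Hausdorff sense. So $E$ is a half-space. Let $\bar\nu$ be its inner normal.

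The graph property at $p$ gives $|\nu(p)-\bar\nu|\le3\delta'$ far enough along the sequence. Thus $(p,\bar\nu,R_*/8)$ is $4\delta'$-flat, and its excess tends to zero. By \eqref{drift}, eventually $|\nu(p)-\bar\nu|\le\delta'/3$. The same is true at $p'$, which is a contradiction.

\medskip
\noindent3. \emph{Conclusion.}
Now $\Sigma$ is an entire graph, and $(p,\nu(p),R)$ is $\delta'$-flat for every $R$. Fix $p$ and $r\ge\bar r$. Apply \eqref{iter} with $R=\vartheta^{-i}r$ and let $i\to\infty$. We obtain a hyperplane $\Pi_r$ with
\[
\int_{\Sigma\cap B_{2r}(p)}\dist(x,\Pi_r)^2\,d\mathcal H^{d-1}\le r^{d+1-16}.
\]
Letting $r\to\infty$ shows that $\Sigma$ is a hyperplane. Choose coordinates in which $\{A>0\}=\{t>0\}$. The symmetry follows from Lemma \ref{improve}, and the two estimates follow from Lemma \ref{local}. \qed

\section{The proof of Theorem \ref{th2}}\label{sec4}

\subsection{The inductive statement}

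In this section $W$ is given by \eqref{quartic} and $n,m\le7$. We allow $m=1$. We assume $0<\gamma_l\le1$ and $\beta_l\ge1$ for $l\ge2$, and we put $\Lambda_j=\beta_1+\dots+\beta_j$.

We use the maximum principle in the following form: a bounded $C^2$ function $N$ on $\R^d$ has a maximizing sequence along which $\limsup\Delta N\le0$. For a bounded solution of \eqref{q} we have $\frac12\Delta|u_{\ge l}|^2\ge(\beta_l|u_{\ge l}|^2-1)|u_{\ge l}|^2$. Therefore
\begin{equation}\label{sup}
\beta_l|u_{\ge l}|^2\le1\qquad(1\le l\le m).
\end{equation}
By bootstrapping in \eqref{q}, the functions $\sqrt{\beta_l}\,u_{\ge l}$ and $q_j(u)$ and their derivatives of any given order are bounded independently of the parameters.

At stage $k$ we write points of $\R^n$ as $(y,x)\in\R^k\times\R^d$. We call $u$ \emph{$k$-symmetric} if $u\circ\sigma_j=\sigma_ju$ for $j\le k$. We set
\[
[w]=\sup_x\|w(\cdot,x)\|_{L^2(\R^k)} .
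\]
The notation $w=\cO(t)$ means that $[D^\alpha w]\le C_\alpha t$ for every derivative in $(y,x)$. The same bounds then hold in $L^\infty$. Summing interior estimates over unit cubes in $y$ gives the following rule, valid when $Q$ has bounded derivatives of all orders:
\begin{equation}\label{rule}
\Delta w=Qw+f,\quad[w]\le Ct,\quad f=\cO(t)\qquad\Longrightarrow\qquad w=\cO(t).
\end{equation}

Stage $k$ consists of the following data:
\begin{itemize}
\item the constants $\gamma_l,\beta_l$ for $l\le k$, and two positive thresholds $\underline\gamma_k,\underline\beta_k$;
\item $j$-symmetric bounded solutions $U^j_+:\R^j\to\R^{j+1}$ for $j<k$, whose last component is positive and in $L^2$, together with $U^j_-=\sigma_{j+1}U^j_+$;
\item a $k$-symmetric bounded solution $\Phi^k:\R^k\to\R^k$.
\end{itemize}
A \emph{continuation} is a potential \eqref{quartic} with $m\ge k$ and the given constants for $l\le k$, such that $\gamma_{k+1}\ge\underline\gamma_k$ and $\beta_{k+1}\ge\underline\beta_k$ if $m>k$. For $k=1,\dots,7$ we shall choose the data so that the following two statements hold.
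\begin{enumerate}
\item[(a$_k$)] For $m=k$, the operator $-\Delta+W_{uu}(\Phi^k)$ has a positive lower bound on $k$-symmetric maps. The bottom of the spectrum of $-\Delta+q_k(\Phi^k)$ on $L^2(\R^k)$ is a simple isolated eigenvalue $-\lambda_k$, and $\lambda_k>\underline\gamma_k$.
\item[(b$_k$)] For every continuation, each minimizer $u$ satisfies, after a rigid motion, one of two alternatives. Either $u=U^j_\pm$ for some $j<k$. Or $n\ge k$, \eqref{layer} holds for $j\le k$, and
\begin{equation}\label{near}
[u_{\le k}-\Phi^k]\le C\beta_{k+1}^{-3/4},\qquad[u_{\ge k+1}]\le C\beta_{k+1}^{-1/4}.
\end{equation}
Here $C$ is independent of $u$ and of the continuation. For $m=k$, \eqref{near} is to be read as $u=\Phi^k$.
\end{enumerate}

In the next two subsections we assume (a$_k$) and (b$_k$) for some $1\le k\le6$, and we write $\Phi=\Phi^k$. For a small $\eps>0$ we take
\begin{equation}\label{choice}
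\gamma_{k+1}=\lambda_k-\eps^2,\qquad\beta:=\beta_{k+1}\ge\eps^{-12},\qquad\Lambda:=\Lambda_{k+1}.
\end{equation}
Note that $\lambda_k\le1$, because $q_k\ge-1$. Constants depend only on the data of stage $k$, and $o(1)$ refers to $\eps\to0$.

\subsection{The new layer}

Let $\mathcal L=-\Delta+q_k(\Phi)+\lambda_k$, and let $\psi>0$ be the normalized element of its kernel. It is even in each variable.

\begin{lemma}\label{bif}
For small $\eps$ there is a $k$-symmetric bounded solution $U=(U_{\le k},b):\R^k\to\R^{k+1}$ with $b>0$, $b=\cO(\eps\beta^{-1/2})$ and $U_{\le k}-\Phi=\cO(\beta^{-1})$. Set
\[
\rho=\|b\|_{L^2},\qquad\psi_b=b/\rho,\qquad\theta^2=\Lambda\rho^2\int\psi_b^4,\qquad\mathcal L_b=-\Delta+q_{k+1}(U).
\]
Then $\rho$ is comparable to $\eps\beta^{-1/2}$, $\theta=\eps(1+o(1))$, and $\psi_b\to\psi$ in $H^6$. Moreover $\mathcal L_b\psi_b=0$, and $\mathcal L_b\ge c$ on the orthogonal complement of $\psi_b$.
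\end{lemma}

\begin{proof}
This is a bifurcation from a simple eigenvalue \cite{CR}. Put
\[
U_{\le k}=\Phi+\eps^2\Lambda^{-1}\phi,\qquad b=\eps\Lambda^{-1/2}\zeta,\qquad\zeta=a\psi+\zeta^\perp,
\]
and let $\Pi$ be the projection onto $\psi^\perp$. Then \eqref{q} becomes
\begin{gather*}
\big(-\Delta+W_{uu}(\Phi)\big)\phi+(\Lambda_j\Phi_j\zeta^2)_{j\le k}=\eps^2\Lambda^{-1}N_1,\\
\mathcal L\zeta^\perp=\eps^2\,\Pi\big[(1-\zeta^2-\Lambda^{-1}N_2)\zeta\big],\qquad
\int(1-\zeta^2-\Lambda^{-1}N_2)\zeta\psi=0 .
\end{gather*}
Here $N_1,N_2$ are polynomials in $\Phi,\phi,\zeta,\eps^2\Lambda^{-1}$ that vanish for $\phi=0$.

For $\eps=\Lambda^{-1}=0$ there is a solution with $\zeta^\perp=0$ and $a=(\int\psi^4)^{-1/2}$. The linearization at this solution is triangular. By (a$_k$) it is invertible between the symmetric subspaces of $H^6$ and $H^4$. The implicit function theorem gives $U$ and the stated asymptotics, and \eqref{rule} gives the higher derivatives.

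The operator $\mathcal L_b$ differs from $\mathcal L$ by a potential of size $O(\eps^2)$. So its spectrum below some fixed $c>0$ consists of one simple eigenvalue. Since $\mathcal L_bb=0$, this eigenvalue is $0$ and $b$ is a ground state. It is positive because $\psi_b\to\psi$.
\end{proof}

We define $U^k_+=U$. From now on we consider potentials with $m\ge k+1$ such that, if $m\ge k+2$,
\begin{equation}\label{next}
\gamma_{k+2}\ge\theta^2/4,\qquad\beta_{k+2}\ge\eps^{-4}\beta .
\end{equation}
For small $\eps$ they are continuations of stage $k$. Put $e=\psi_b\be_{k+1}$.

\begin{lemma}\label{reduce}
Let $u$ be a minimizer in the second alternative of {\rm(b$_k$)}. Then
\begin{equation}\label{tail}
[u_{\ge l}]\le C\eps\beta_l^{-1/2}\qquad(l\ge k+1).
\end{equation}
Moreover $u=U_{\le k}+\rho\,(A(x)e+\xi)$, where $\xi(\cdot,x)\perp e$ and
\[
|A|\le C,\qquad|\Delta A|\le C\eps^2,\qquad\xi=\cO(\eps^2).
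\]
\end{lemma}

\begin{proof}
By \eqref{near} and \eqref{rule}, $u_{\ge k+1}=\cO(\beta^{-1/4})$. The difference $u_{\le k}-\Phi$ solves a linear system with source $(\Lambda_j|u_{\ge k+1}|^2u_j)_{j\le k}$. This source is $\cO(\beta^{-3/4})$, by \eqref{sup} and the derivative bounds that follow it. Hence $u_{\le k}-\Phi=\cO(\beta^{-3/4})$, and $|q_k(u)-q_k(\Phi)|\le\eps^2$.

Fix $l\ge k+1$ and let $z=\sqrt{\beta_l}\,u_{\ge l}$. For $j\ge l$ we have
\[
q_j(u)\ge q_k(\Phi)+\lambda_k-2\eps^2+|z|^2 .
\]
So the bounded function $N(x)=\|z(\cdot,x)\|_{L^2}^2$ satisfies
\[
\tfrac12\Delta N\ge D-2\eps^2N,\qquad D=\langle\mathcal Lz,z\rangle+\int|z|^4dy .
\]
The spectral gap of $\mathcal L$ and the positivity of $\psi$ on $B_1$ give
\[
N\le C\big(\langle\mathcal Lz,z\rangle+\|z\|^2_{L^2(B_1)}\big)\le C(D+\sqrt D).
\]
By the maximum principle, $\bar N=\sup N$ satisfies $\bar N\le C(\eps^2\bar N+\eps\bar N^{1/2})$. Thus $\bar N\le C\eps^2$, which is \eqref{tail}.

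By \eqref{rule}, \eqref{choice} and \eqref{next}, both $\rho^{-1}(u_{\le k}-U_{\le k})$ and $\rho^{-1}u_{\ge k+2}$ are $\cO(\eps^2)$. The remaining component $\zeta=u_{k+1}/\rho$ is $\cO(1)$ and solves
\[
\Delta_x\zeta=\mathcal L_b\zeta+f,\qquad f=\big(q_{k+1}(u)-q_{k+1}(U)\big)\zeta=\cO(\eps^2).
\]
Write $\zeta=A\psi_b+\zeta^\perp$. Then $|A|\le C$ and $\Delta A=\langle f,\psi_b\rangle$. Also
\[
\tfrac12\Delta_x\|\zeta^\perp\|^2\ge c\|\zeta^\perp\|^2-C\eps^2\|\zeta^\perp\| .
\]
So $[\zeta^\perp]\le C\eps^2$, and $\zeta^\perp=\cO(\eps^2)$ by \eqref{rule}.
\end{proof}

\subsection{The effective potential}

Let $X$ be the space of $k$-symmetric maps in $L^2(\R^k;\R^m)$, and let $X_0=X\cap H^4$. Let $\sigma=\sigma_{k+1}$ act on the target. Let $Y$ be spanned by the maps $\psi_b\be_j$ with $j\ge k+2$, and let $Z$ be the orthogonal complement of $\R e\oplus Y$. Put
\[
K_0=\{\xi\in X_0\cap e^\perp:\|\xi\|_{L^2}+\|\xi\|_{L^\infty}\le\eps\}.
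\]
For $v\in X_0$ set $u=U_{\le k}+\rho v$ and
\[
\cW(v)=\frac1{\rho^2\theta^2}\int_{\R^k}\Big(\frac12|\nabla(u-U)|^2+W(u)-W(U)-W_u(U)\cdot(u-U)\Big)dy .
\]
This is a continuous polynomial on $X_0$. Its gradient is $\rho^{-1}\theta^{-2}(-\Delta_yu+W_u(u))$. To a minimizer $u$ as in Lemma \ref{reduce} we associate the map
\[
v(x)=\rho^{-1}\big(u(\cdot,x/\theta)-U_{\le k}\big).
\]

\begin{lemma}\label{verify}
These data satisfy {\rm(H1)--(H3)}, with $M$ independent of $\eps$ and with $\eta=o(1)$.
\end{lemma}

\begin{proof}
By \eqref{taylor} and $\mathcal L_bb=0$, the functional $\cW$ is $\sigma$-invariant, and
\[
\cW(ae)=\frac{\Lambda}{4\rho^2\theta^2}(1-a^2)^2\int b^4=F(a).
\]
At $ae$, the components of the gradient are $\rho^{-1}\theta^{-2}\Lambda_j(a^2-1)b^2u_j$ for $j\le k+1$, and the others vanish. So the gradient is orthogonal to $Y$. Since $\rho=o(\theta^2)$ and $\Lambda\rho^2\le C\theta^2$, its norm is at most $C(1+|a|)|1-a^2|$. This is (H1).

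The bounds in (H3) follow from Lemma \ref{reduce}. By approximation, the minimality of $u$ gives
\[
\int_{\R^n}\Big(\frac12|\nabla w|^2+W(u+w)-W(u)-W_u(u)\cdot w\Big)\ge0\qquad\text{for }w\in H^1\cap L^\infty .
\]
Since $u$ solves \eqref{system}, for the perturbations allowed in (H3) this integral is a positive multiple of the change in the energy of $v$. This proves (H3).

For (H2), let $u=U_{\le k}+\rho(ae+\xi)$ with $ae+\xi\in K$. Put $\varpi=\psi_b^2/\int\psi_b^4$. We have $|u-\Phi|\le C\rho=o(\theta^2)$ and $\beta/\Lambda=1+o(1)$. Hence, uniformly in $y$,
\begin{gather}
q_{k+1}(u)=q_{k+1}(U)+\theta^2\big((a^2-1)\varpi+o(1)\big),\label{qexp}\\
2\beta(u_{\ge k+1}\cdot w_{\ge k+1})^2=\theta^2\big(2a^2\varpi\,w_{k+1}^2+o(1)|w|^2\big).\notag
\end{gather}
In \eqref{hess}, the terms with $j\le k$ and $l\le k$ add up to $W_{uu}(\Phi)w_{\le k}\cdot w_{\le k}+o(\theta^2)|w|^2$. We drop the terms with $l\ge k+2$, which are nonnegative. For $j\ge k+2$ we use $q_j\ge q_{k+1}+\theta^2/4$. By (a$_k$) we get
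\begin{align*}
D^2\cW[w,w]\ge{}&\theta^{-2}\Big(c\|w_{\le k}\|^2+\sum_{j>k}\langle\mathcal L_bw_j,w_j\rangle\Big)+(3a^2-1)\int\varpi\,w_{k+1}^2\\
&+(a^2-1)\int\varpi\,|w_{\ge k+2}|^2+\tfrac14\|w_{\ge k+2}\|^2-o(1)\|w\|^2 .
\end{align*}
For $j>k$ write $w_j=\alpha_j\psi_b+w_j^\perp$. Then $\langle\mathcal L_bw_j,w_j\rangle\ge c\|w_j^\perp\|^2$. Since $\int\varpi\psi_b^2=1$,
\[
\Big|\int\varpi\,w_j^2-\alpha_j^2\Big|\le C\big(\theta\alpha_j^2+\theta^{-1}\|w_j^\perp\|^2\big).
\]
Therefore
\[
D^2\cW[w,w]\ge(3a^2-1-o(1))\alpha^2+(a^2-\tfrac34-o(1))\|w_Y\|^2+c\theta^{-2}\|w_Z\|^2,
\]
which implies (H2).
\end{proof}

The first stage fits the same scheme with $k=0$. We take $U^0_+=e=\be_1$, $X=X_0=\R^m$, $Y=e^\perp$, $Z=\{0\}$, $\cW=W$ and $v=u$. We also set $\rho=\theta=\psi_b=\varpi=1$, $\mathcal L_b=0$ and $K_0=\{\xi\in Y:|\xi|\le\eps\}$. Condition \eqref{next} reads $\gamma_2\ge\frac14$ and $\beta_2\ge\eps^{-4}$. Then (H1) is immediate, (H2) follows from \eqref{hess}, and (H3) follows from \eqref{sup}, for every minimizer $u$. Formula \eqref{qexp} holds as well, and \eqref{sup} takes the place of \eqref{tail}.

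\subsection{Completing the proof of Theorem \ref{th2}}

Let $0\le k\le6$. Take $\eps$ so small that Proposition \ref{refl} applies and that the errors $o(1)$ below are small. Fix $\eps$ and $\beta_{k+1}$, and define the thresholds $\underline\gamma_{k+1},\underline\beta_{k+1}$ by \eqref{next}. From now on constants may depend on these choices, but not on later parameters.

Let $u$ be a minimizer for a continuation, different from the maps $U^j_\pm$ with $j\le k$ up to rigid motions. Then $v\not\equiv\pm e$. By Proposition \ref{refl}, after a rigid motion in the variables $x$, the map $u$ is $(k+1)$-symmetric and satisfies \eqref{layer} for $j\le k+1$. Moreover $A=g(t)+o(1)$.

\medskip
\noindent1. \emph{Definition of $\Phi^{k+1}$.}
Lemma \ref{cell} with $n=m=k+1$ gives a minimizer that has a zero. The maps $U^j_\pm$ have none, so the preceding paragraph applies to it. We call it $\Phi^{k+1}$, after the rigid motion, and we denote by $\bar v$ the associated map.

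Let $P$ be the projection onto the first $k+1$ components. It preserves $K$. Suppose that $w\in H^1(\R;X)$ satisfies $w=Pw$ and $w(-t)=\sigma w(t)$. Then $w_Y=0$ and $\alpha$ is odd. By (H2) and (K3),
\begin{equation}\label{symco}
\int_\R\big(\|w_t\|^2+D^2\cW(\hat v(t))[w,w]\big)dt\ge\int_\R\|w\|^2dt
\end{equation}
for every path $\hat v$ in $K$ with $\langle\hat v,e\rangle=g+o(1)$.

\medskip
\noindent2. \emph{Proof of {\rm(a$_{k+1}$)}.}
The first assertion is \eqref{symco} with $\hat v=\bar v$. By \eqref{layer} and the gradient bound, $q_{k+1}(\Phi^{k+1})-q_{k+1}(U^k_+)$ tends to zero at infinity in $\R^{k+1}$. By Weyl's theorem, $-\Delta+q_{k+1}(\Phi^{k+1})$ has the same essential spectrum as $-\partial_{k+1}^2+\mathcal L_b$, namely $[0,\infty)$.

By \eqref{qexp} and (K3), the Rayleigh quotient of $\psi_b(y)\sech(\theta x_{k+1}/\sqrt2)$ is $\theta^2(-\frac12+o(1))$. So the bottom of the spectrum is an isolated eigenvalue below $-\theta^2/4=-\underline\gamma_{k+1}$. As the lowest eigenvalue of a scalar Schr\"odinger operator, it is simple.

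\medskip
\noindent3. \emph{Proof of {\rm(b$_{k+1}$)}.}
Only \eqref{near} remains to be proved. By \eqref{tail} and Proposition \ref{refl},
\[
\|v_{\ge k+2}(t,x')\|\le C\min\{\beta_{k+2}^{-1/2},e^{-c|t|}\}\le C\beta_{k+2}^{-1/4}e^{-c|t|/2}.
\]
This gives the second inequality in \eqref{near} at stage $k+1$.

For $j\le k+1$ we have $q_j(u)=q_j(Pu)+\Lambda_j|u_{\ge k+2}|^2$. So $Pv$ solves the same equation as $\bar v$, up to a source $f$ with $|f|\le C|u_{\ge k+2}|^2$. By \eqref{sup} and the last display,
\[
\int_\R\|f\|^2dt\le C\beta_{k+2}^{-3/2}.
\]
The difference $w=Pv-\bar v$ decays exponentially in $t$, together with its derivatives. Hence $N(x')=\int_\R\|w\|^2dt$ is bounded and of class $C^2$. Applying \eqref{symco} along the segment from $\bar v$ to $Pv$, we obtain
\[
\tfrac12\Delta'N\ge N-C\beta_{k+2}^{-3/4}\sqrt N .
\]
The maximum principle gives $\sqrt N\le C\beta_{k+2}^{-3/4}$, which is the first inequality in \eqref{near}. If $m=k+1$ there is no source, and $u=\Phi^{k+1}$. The induction is complete.

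\medskip
\noindent4. \emph{Conclusion.}
We have now chosen $\gamma_l,\beta_l$ for $l\le7$. For $2\le m\le7$, the resulting potential is a continuation of every stage $k\le m$. With $U^m=\Phi^m$, statement (b$_m$) is exactly (iii).

The map $U^m$ is a minimizer by construction and satisfies \eqref{layer}. By \eqref{layer} and interior estimates, $\partial_mU^m$ is a nonzero element of $L^2(\R^m)$. So $U^m$ has dimension $m$.

For $1\le k<m$, Lemma \ref{cell} gives a minimizer $u:\R^k\to\R^m$ with $u_{\le k}(0)=0$. It is not $U^j_\pm$ for any $j<k$, because component $j+1$ of that map never vanishes. So it falls under the second alternative of (b$_k$), and after a rigid motion it satisfies \eqref{layer}. Proposition \ref{refl} with $d=0$ shows that $u=U^k_+$ or $u=U^k_-$. Since $W$ is invariant under $\sigma_{k+1}$, both maps are minimizers and satisfy \eqref{layer}. They have dimension $k$ because $0\ne b\in L^2(\R^k)$. This proves (ii).

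Finally, $\Phi^1=g$. The first component of $U^1_+$ is an odd and $C^1$-small perturbation of $g$, so it has the sign of $t$. The second component is positive. Lemma \ref{bloch} gives (i). \qed

\end{document}
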